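\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bone}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
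\allowdisplaybreaks

\title{First Passage Times of Branching Random Walks in $\R^d$:\\ Exact Tail Asymptotics and Limit Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first passage time (FPT) of a supercritical non-lattice branching random walk in $\R^d$, $d\geq1$, to a unit ball at distance $x$. We give one asymptotic equivalent for its distribution function that holds uniformly across typical values, all moderate lower deviations, and lower large deviations. It settles a conjecture of Blanchet, Cai, Mohanty and Zhang: the conjectured constant has to be multiplied by an explicit periodic function of $x$. It also identifies the asymptotic law of the FPT, as asked by Blanchet and Zhang. For spherically symmetric jumps, we further obtain an asymptotic equivalent for the entire upper tail when a particle can have fewer than two children.
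\end{abstract}

\section{Introduction}

In a branching random walk (BRW), particles reproduce according to a Galton--Watson process and every child jumps away from its parent independently. The first passage time (FPT) $\tau_x$ is the first generation in which a particle is found within distance one of the point $(x,0,\dots,0)\in\R^d$. It serves as a model for shortest paths in polymer networks, where unusually short paths are the ones prone to break \cite{BCMZ}.

Blanchet, Cai, Mohanty and Zhang \cite{BCMZ} determined $\p(\tau_x<x/\hat c_1)$ up to multiplicative constants for each fixed speed $\hat c_1$ above the typical speed $c_1$, and conjectured that an exact constant exists. For the upper tail they gave logarithmic asymptotics. Our contributions are as follows.
\begin{itemize}
\item \textbf{The whole lower tail.} Theorem \ref{thm:main} gives $\p(\tau_x\le n)$ with relative error $o(1)$, uniformly from the bulk of the distribution to the large deviation regime. No symmetry is assumed, and the offspring law needs only a moment of order $1+\delta$.
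\item \textbf{The conjectured constant.} Corollary \ref{cor:LD} shows that the conjecture fails as stated, because time is discrete, and holds once a periodic factor is inserted.
\item \textbf{The limit law.} Corollary \ref{cor:law} shows that $\tau_x$ is asymptotically a rounded, reflected Gumbel variable, shifted by the logarithm of the limit of the derivative martingale.
\item \textbf{The whole upper tail.} For spherically symmetric jumps, Theorem \ref{thm:upper} gives $\p(\tau_x>n)$ with relative error $o(1)$ for all $n$ beyond the bulk.
\end{itemize}

\paragraph{Probability theory context.} The typical value of $\tau_x$ was studied in \cite{BCMZ0}. Blanchet and Zhang \cite{BZ} proved tightness around an explicit centering and asked for the limit law. More is known about the maximum of a one-dimensional BRW. A\"id\'ekon \cite{Aid} proved its convergence in law (see also \cite{BDZ}), and Luo \cite{Luo} found the exact constant for upper large deviations; presence probabilities at a fixed time were treated earlier, see \cite{BR}. Chataignier and Luo \cite{CL} recently covered deviations of size $O(\sqrt n)$ and left open those between $\sqrt n$ and $n$. For branching Brownian motion (BBM) that range is treated in \cite{Cha}. For FPTs, Theorem \ref{thm:main} covers all of these regimes at once in every dimension.

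For an unusually small maximum of a BRW, logarithmic asymptotics appear in \cite{GH,CH}, and the exponent called $\kappa$ below appears in \cite{Hu}. Derrida and Shi \cite{DS} predicted a power-law prefactor, which was proved for one-dimensional BBM by Chen, He and Mallein \cite{CHM}.

\paragraph{Method.} We read the nonlinear recursion for the hitting probability as a killed random walk, in the spirit of Bramson's Feynman--Kac analysis \cite{Bra}. We then compare it with a walk absorbed at a hyperplane. This comparison comes from work on the Fisher--KPP equation \cite{NRR}; convergence to a wave for that equation in $\R^d$ is proved in \cite{RRR}. At the speed $c_1$, our constant has the same form as those in \cite{BDZ,CL}. Uniformity in the speed comes from one almost conserved quantity, which interpolates between the total mass of the killed walk and its first moment.

Section \ref{sec:setup} states the results, Section \ref{sec:idea} explains their form, and Section \ref{sec:proofs} proves them. Section \ref{sec:conc} lists what remains open. Two technical lemmas are proved in Appendix \ref{app:proofs}.

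\paragraph{Notation.} We write $\be=(1,0,\dots,0)$, $B_r(\by)$ for the closed Euclidean ball, and $|B_r|$ for its volume. The relation $A\ll B$ means $A\le CB$. The positive constants $C,\ee$ may change from line to line. A quantity is \emph{negligible} in $j$ if it is $O(j^{-a})$ for every $a>0$. Integrals with no indicated measure are Lebesgue integrals over $\R^d$. Appendix \ref{app:notation} has an index of symbols.

\section{Exact asymptotics for first passage times of BRW}

\subsection{Setup and main results}\label{sec:setup}

The process starts with one particle at the origin. Each particle has a number of children distributed as $\zeta$, with $\p(\zeta=i)=p_i$ and generating function $f$. The children are displaced by independent copies of $\bxi\in\R^d$. Let $V_n$ be the $n$th generation, $\bet_v$ the position of a particle $v$, $S$ the survival event, and $q=1-\p(S)$. Put
\[
\tau_\by=\inf\{n\ge0:\exists v\in V_n,\ \bet_v\in B_1(\by)\},\qquad \tau_x=\tau_{x\be}.
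\]
Let $\Lambda(\bth)=\log\E e^{\bth\cdot\bxi}$, and let $I$ be its Legendre transform. Let $c_*\le\infty$ be the supremum of those $c$ for which $c\be$ is interior to the convex hull of the support of $\bxi$. We assume:
\begin{itemize}
\item[(A1)] $\rho:=\E\zeta>1$, and $\E\zeta^{1+\delta}<\infty$ for some $\delta\in(0,1]$;
\item[(A2)] $\E\bxi=\z$;
\item[(A3)] $\Lambda$ is finite on $\R^d$, and $I(c_1\be)=\log\rho$ for some $c_1\in(0,c_*)$;
\item[(A4)] $|\E e^{\mathrm i\by\cdot\bxi}|<1$ for all $\by\ne\z$.
\end{itemize}
This is the setting of \cite{BCMZ}, where $\delta=1$. For $c\in[c_1,c_*)$, define $\bth(c)$ by $\nabla\Lambda(\bth(c))=c\be$, and set
\[
\Sigma(c)=\nabla^2\Lambda(\bth(c)),\quad \psi(c)=\log\rho+\Lambda(\bth(c)),\quad h(c)=I(c\be)-\log\rho=c\,\bth(c)\cdot\be-\psi(c).
\]
These functions are smooth. Moreover $\psi\geq\log\rho>0$, $h(c_1)=0$, and $h(c)>0$ for $c>c_1$. We measure the size of a deviation by
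\[
z(x,n)=n\big(I(x\be/n)-\log\rho\big)+\nu\log n,\qquad \nu:=\frac{d+2}{2}.
\]

For $v\in V_n$, let $U(v)=n\psi(c_1)-\bth(c_1)\cdot\bet_v$. The derivative martingale $\sum_{v\in V_n}U(v)e^{-U(v)}$ converges almost surely to a limit $D_\infty$, which is positive on $S$ and zero off $S$ \cite{BK,Aid}. For every $\ell$,
\begin{equation}\label{eq:fixed}
D_\infty=\sum_{v\in V_\ell}e^{-U(v)}D_\infty^{(v)},
\end{equation}
where the $D_\infty^{(v)}$ are i.i.d.\ copies of $D_\infty$, independent of the first $\ell$ generations. By \cite[Theorem 2.1]{BIM}, whose moment conditions follow from (A1) and (A3), $\E[D_\infty;D_\infty\le t]\sim\log t$ as $t\to\infty$. Karamata's theorem \cite[Section 8.1]{BGT} then gives
\begin{equation}\label{eq:Phi}
\Phi(t):=1-\E e^{-tD_\infty}\sim t\log(1/t)\qquad\text{as }t\downarrow0 .
\end{equation}

\begin{theorem}[lower tail and bulk]\label{thm:main}
Assume (A1)--(A4). There is a continuous function $K:[c_1,c_*)\to(0,\infty)$ with the following property. Fix $\bar c\in(c_1,c_*)$ and $A>0$. As $x\to\infty$, uniformly over integers $n\geq x/\bar c$ with $z=z(x,n)\ge-A$,
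\begin{equation}\label{eq:main}
\p(\tau_x\le n\mid S)=(1+o(1))\,\E\Big[1-\exp\big(-K(c_1\vee\tfrac xn)\,e^{-z}D_\infty\big)\,\Big|\,S\Big].
\end{equation}
In particular, if $x/n\le\bar c$ and $z\to\infty$ at any rate, then
\begin{equation}\label{eq:tail}
\p(\tau_x\le n\mid S)\sim\frac{K(c_1\vee\frac xn)}{1-q}\,z\,e^{-z}.
\end{equation}
For $c>c_1$,
\begin{equation}\label{eq:Kformula}
K(c)=\frac{1}{h(c)\sqrt{(2\pi)^d\det\Sigma(c)}}\ \lim_{j\to\infty}e^{-j\psi(c)}\int e^{\bth(c)\cdot\by}\,\p(\tau_\by\le j)\dd\by .
\end{equation}
\end{theorem}

\begin{corollary}[lower large deviations]\label{cor:LD}
Assume (A1)--(A4), and let $\hat c_1\in(c_1,c_*)$. Put $s(x)=1+x/\hat c_1-\lceil x/\hat c_1\rceil\in(0,1]$ and $C(\hat c_1)=\hat c_1^{d/2}h(\hat c_1)K(\hat c_1)/(1-q)$. Then
\[
\p\Big(\tau_x<\frac{x}{\hat c_1}\,\Big|\,S\Big)\sim C(\hat c_1)\,e^{-\psi(\hat c_1)s(x)}\,x^{-d/2}\exp\Big(-\frac{x}{\hat c_1}\big(I(\hat c_1\be)-\log\rho\big)\Big).
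\]
\end{corollary}

The conjecture of \cite{BCMZ} is this formula with a constant in place of $C(\hat c_1)e^{-\psi(\hat c_1)s(x)}$. Since $\psi>0$, it never holds as $x\to\infty$ through the reals. It does hold along every arithmetic progression of step $\hat c_1$.

\begin{corollary}[limit law]\label{cor:law}
Assume (A1)--(A4), and let $\mathcal E$ be an independent standard exponential variable. Under $\p(\cdot\mid S)$, the total variation distance between the laws of $\tau_x$ and
\[
\Big\lceil\frac{x}{c_1}+\frac{1}{\psi(c_1)}\Big(\frac{d+2}{2}\log\frac x{c_1}+\log\frac{\mathcal E}{K(c_1)D_\infty}\Big)\Big\rceil
\]
tends to zero as $x\to\infty$.
\end{corollary}

For the upper tail we add two assumptions:
\begin{itemize}
\item[(A5)] $p_0+p_1>0$, so that $\gamma:=-\log f'(q)\in(0,\infty)$;
\item[(A6)] the law of $\bxi$ is invariant under orthogonal transformations.
\end{itemize}
Under (A6), write $\Lambda(t)$ for $\Lambda(t\be)$. Then $\bth(c_1)=c_2\be$ for some $c_2>0$, and $\psi(c_1)=c_1c_2$. Define $\beta,c_-,\kappa>0$ by
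\[
\Lambda(\beta)+\beta c_1=\gamma,\qquad c_-=\Lambda'(\beta),\qquad\kappa=\beta/c_2 .
\]

\begin{theorem}[upper tail]\label{thm:upper}
Assume (A1)--(A6). The limit $C_0=\lim_{t\to\infty}(t/K(c_1))^{\kappa}\,\E[e^{-tD_\infty}\mid S]$ exists in $(0,\infty)$. If $x\to\infty$ and $c_2(x-c_1n)+\nu\log n\to-\infty$, then
\[
\p(\tau_x>n\mid S)\sim C_0\Big(\frac Rx\Big)^{(d-1)/2}\Big(\frac R{c_1}\Big)^{\kappa\nu}e^{-\beta(c_1n-x)},\qquad R:=\frac{c_1(x+c_-n)}{c_1+c_-}.
\]
\end{theorem}

No upper bound on $n$ is imposed. By convexity of $I$, we have $c_2(x-c_1n)+\nu\log n\le z(x,n)$. Under (A1)--(A6), Theorems \ref{thm:main} and \ref{thm:upper} therefore give both $\p(\tau_x\le n\mid S)$ and $\p(\tau_x>n\mid S)$ with relative error $o(1)$ for all $n\ge x/\bar c$.

\subsection{The most likely paths}\label{sec:idea}

This subsection is heuristic and is not used in the proofs. The expected number of particles in the target at time $n$ has order $n^{-d/2}e^{-nh(x/n)}$. This overestimates the hitting probability, because a path that runs too far ahead produces many particles in the target at once. Excluding such paths is a ballot condition for a bridge whose ends lie at distances of order $1$ and $z$ from a barrier. It has probability of order $z/n$, and the product of the two factors is $ze^{-z}$. Only the last generations determine the constant, so we shall follow the successful path, or spine, backwards from the target.

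In the upper tail, a single line of descent retreats from the target at speed $c_-$. At distance $R$ from the target, with $R/c_1$ generations left, it starts to branch normally. The factor $(R/c_1)^{\kappa\nu}$ reflects the logarithmic delay of the front, and $(R/x)^{(d-1)/2}$ accounts for the choice of direction.

\subsection{Proof of the main results}\label{sec:proofs}

\subsubsection{The killed spine}

Fix $\bar c\in(c_1,c_*)$ and a radius $r\in[1/2,2]$. In this part and the next, estimates are uniform in $c\in[c_1,\bar c]$, and we omit $c$ from the notation. Under the tilted law $\q$, with density $e^{\bth\cdot\bxi-\Lambda(\bth)}$, the jump $\bxi$ has mean $c\be$ and covariance $\Sigma$. Let
\[
Pg(\by)=\E g(\by-\bxi),\qquad Qg(\by)=\E^\q g(\by-\bxi),\qquad X_j(\by)=\bth\cdot\by-j\psi .
\]
We call $X_j(\by)$ the \emph{height} of $\by$ at time $j$. Under $\q$, the height increment $X=\bth\cdot\bxi-\psi$ has mean $h$ and variance $\sigma^2=\bth\cdot\Sigma\bth$.

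Let $u_j(\by)$ be the probability that a particle of generation at most $j$ lies in $B_r(\by)$. Then $u_j=1$ on $B_r(\z)$. Elsewhere $u_0=0$ and $u_j=F(Pu_{j-1})$, where $F(t)=1-f(1-t)$. Write $F(t)=\rho t(1-k(t))$. Concavity of $F$ and the bounds $0\le\zeta t-1+(1-t)^\zeta\le(\zeta t)^{1+\delta}$ give
\[
0\le k(t)\le 1-(1-p_0)/\rho<1,\qquad k(t)\ll t^\delta .
\]
Put $w_j=e^{X_j}u_j$, $k_j=k(Pu_{j-1})$ and $\hat w_j=Qw_{j-1}=\rho e^{X_j}Pu_{j-1}$. The recursion becomes
\begin{equation}\label{eq:rec}
w_0=s_0,\qquad w_j=(1-k_j)\hat w_j+s_j,\qquad 0\le s_j\le e^{X_j}\bone_{B_r(\z)}\ll e^{-j\psi}\bone_{B_r(\z)} ,
\end{equation}
where the equations define $s_j$. Thus $w_j$ is the density of a cloud of \emph{walkers}. They are injected at time $i$ with density $s_i$, make $\q$-distributed steps, and are killed with probability $k_j(\by)$ on arriving at $\by$ at time $j$. Both $w_j$ and $\hat w_j$ are at most $\sum_{i\le j}Q^{j-i}s_i$, so they are bounded in $L^1$ and $L^\infty$, uniformly in $j$. In particular,
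\begin{equation}\label{eq:k}
u_j\ll e^{-X_j},\qquad k_j\ll e^{-\delta X_j}.
\end{equation}

The strictly convex function $\varphi(t)=\log\E^\q e^{-tX}$ has $\varphi(0)=0$, $\varphi'(0)=-h$ and $\varphi(1)=\log\rho>0$. Its largest zero $\lambda=\lambda(c)\in[0,1)$ is continuous in $c$ and vanishes only at $c_1$. By Taylor's formula, $h=\lambda\int_0^1(1-t)\varphi''(t\lambda)\dd t$. Hence $\lambda/h$ extends to a continuous positive function of $c$, equal to $2/\sigma^2$ at $c_1$. Define
\[
H_\mu(a)=\int_0^ae^{-\mu t}\dd t,\qquad H=H_\lambda,\qquad m_j=\int w_j,\qquad M_j=\int H(X_j)w_j .
\]
The choice of $\lambda$ gives $\E^\q H(a+X)=H(a)$ for all $a\in\R$. Put $b_j=\log^2(j+1)$. The next lemma is proved in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:basic}
There is $\ee_0>0$ such that the following holds for $j\ge1$, both for $w_j$ and with $\hat w_j$ in its place.
\begin{enumerate}[(i)]
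\item For $b\ge0$, $\int_{\{X_j\le-b\}}(1+|H(X_j)|)w_j\ll j^de^{-\ee_0b}$.
\item $\int_{\{\n\by>j^2\}}(1+|H(X_j)|)w_j$ is negligible.
\item For every interval $J$, $\int_{\{X_j\in J\}}w_j\ll(1+|J|)/\sqrt j$.
\item Uniformly over $c$ with $\lambda\ge j^{-1/4}$, $\int_{\{X_j\le\ee_0\lambda j\}}(1+|H(X_j)|)w_j$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:M}
The sequence $M_j$ converges uniformly on $[c_1,\bar c]$ to a continuous, strictly positive function $M$. Moreover,
\begin{equation}\label{eq:shift}
\sup_c\sup_{|t|\le j^{1/5}}\Big|\int H\big((X_j+t)_+\big)w_j-M\Big|\to0,
\end{equation}
and $m_j\to\lambda M$ uniformly on compact subsets of $(c_1,\bar c]$.
\end{proposition}

\begin{proof}
\emph{Convergence.} By \eqref{eq:rec} and the harmonicity of $H$,
\[
M_j-M_{j-1}=\int H(X_j)s_j-\int H(X_j)k_j\hat w_j .
\]
The first integral is exponentially small, because $\sup_c\lambda<1$. In the second, the region $\{|X_j|>b_j\}$ is negligible by \eqref{eq:k} and Lemma \ref{lem:basic}(i). Let $N\ge2$. If $\lambda>N^{-1/4}$, Lemma \ref{lem:basic}(iv) now shows that $\sum_{N<j\le2N}|M_j-M_{j-1}|$ is negligible in $N$.

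Suppose that $\lambda\le N^{-1/4}$. Then $|H|\ll b_N$ on $[-b_{2N},b_{2N}]$. The mass killed at time $j$ is $\int k_j\hat w_j=m_{j-1}-m_j+\int s_j$. Summing over $j$ gives
\begin{equation}\label{eq:telescope}
|M_N|\ll b_N,\qquad\sum_{N<j\le2N}|M_j-M_{j-1}|\ll b_Nm_N+N^{-1}.
\end{equation}
The first bound and Lemma \ref{lem:basic}(i) give $\int H(X_N)_+w_N\ll b_N$. Since $H(N^{1/4})\ge N^{1/4}/e$, the mass above height $N^{1/4}$ is $O(b_NN^{-1/4})$. The mass below that height is $O(N^{-1/4})$ by Lemma \ref{lem:basic}(i) and (iii). Thus
\begin{equation}\label{eq:mass}
m_N\ll b_NN^{-1/4}\qquad\text{if }\lambda\le N^{-1/4}.
\end{equation}
In both cases $\sum_{N<j\le2N}|M_j-M_{j-1}|\ll b_N^2N^{-1/4}$, so the convergence is uniform. Each $M_j$ is continuous in $c$ by dominated convergence (see \eqref{eq:chernoff}), and hence so is $M$.

\emph{Proof of \eqref{eq:shift}.} We compare $H((X_j+t)_+)$ with $H(X_j)$. If $\lambda\le j^{-1/4}$, discard $\{X_j\le-b_j\}$ using Lemma \ref{lem:basic}(i). Elsewhere the difference is $O(j^{1/5})$, and $j^{1/5}m_j\to0$ by \eqref{eq:mass}. If $\lambda>j^{-1/4}$, discard $\{X_j\le\ee_0\lambda j\}$ using Lemma \ref{lem:basic}(iv). Elsewhere the difference is at most $|t|e^{-\lambda(\ee_0\lambda j-|t|)}\to0$. On that same region $\lambda H(X_j)=1-o(1)$, which proves the claim about $m_j$.

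\emph{Positivity.} If $c>c_1$, the height of an unkilled walker grows linearly. By \eqref{eq:k}, its killing probabilities are almost surely summable, and each is less than one. A positive fraction of the mass injected at time zero therefore survives forever, so $\lambda M>0$.

If $c=c_1$, then $\E^\q X=0$. For large $a$, consider the convex function
\[
G(t)=\int_0^{(t-a)_+}(1-e^{-\delta y/2})\dd y\le t_+ .
\]
Let $t\ge a$. The remainder $G(t+X)-G(t)-G'(t)X$ is nonnegative. On $\{X>0\}$ it equals $e^{-\delta(t-a)/2}\int_0^X(1-e^{-\delta y/2})\dd y$. Hence
\[
\E^\q G(t+X)\ge G(t)+\ee e^{-\delta(t-a)/2},\qquad\text{whereas}\qquad \E^\q\big[G(t+X)e^{-\delta(t+X)}\big]\ll e^{-\delta a}e^{-\delta(t-a)/2},
\]
with constants independent of $a$. For large $a$, the gain in the first inequality exceeds the loss from killing allowed by \eqref{eq:k}. As $G=0$ below $a$, the sequence $\int G(X_j)w_j$ is nondecreasing. It is positive for some $j$, since $\q(X>0)>0$ and $k_j<1$. By \eqref{eq:shift}, $M=\lim_j\int(X_j)_+w_j>0$.
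\end{proof}

We can now define the continuous positive function
\begin{equation}\label{eq:K}
K_r=\frac{\lambda}{h}\cdot\frac{M}{\sqrt{(2\pi)^d\det\Sigma}},\qquad K=K_1 .
\end{equation}
Since $m_j\to\lambda M$, formula \eqref{eq:Kformula} holds. We shall need continuity in the radius:
\begin{equation}\label{eq:radius}
K_r\le K_{r'}\le(r'/r)^de^{\n\bth(r'-r)}K_r\qquad\text{for }r<r'.
\end{equation}
This follows from a weighted form of Kneser's dilation bound for parallel sets \cite{Kne}. The quantity $e^{j\psi}m_j$ is the expected integral of $e^{\bth\cdot\by}$ over the union of the $r$-balls centered at the particles of generations at most $j$. Partition $\R^d$ into the Voronoi cells of these finitely many centers. In each cell, the homothety of ratio $r/r'$ about the center maps the part covered by the $r'$-balls into the part covered by the $r$-balls. It moves those points by at most $r'-r$. This proves \eqref{eq:radius} for $m_j$, hence for $K_r$ when $c>c_1$, and by continuity when $c=c_1$.

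\subsubsection{Targets ahead of the front}

Let $\bar\bS_i$ be a sum of $i$ independent copies of $\bxi-c\be$ under $\q$. Put
\[
L_N=(\log N)^{10},\qquad\Gamma_N(a,a')=1-\exp\Big(-\frac{2a_+a'_+}{\sigma^2N}\Big).
\]
Thus $\Gamma_N(a,a')$ is the probability that a Brownian bridge from $a$ to $a'$, of length $N$ and variance parameter $\sigma^2$, stays positive. The following local ballot estimate is proved in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:ballot}
Fix $\eta>0$. For $a\in\R$ and $\n\by\le N^{1/3}$, set $a'=a+Nh+\bth\cdot\by$ and
\[
\mathcal P=\frac{\sqrt{(2\pi N)^d\det\Sigma}}{|B_\eta|}\ \q\big(a+ih+\bth\cdot\bar\bS_i>0\text{ for }0\le i\le N,\ \bar\bS_N\in B_\eta(\by)\big).
\]
Then, uniformly in $c,a,\by$ and up to additive errors negligible in $N$,
\[
(1-o(1))\,\Gamma_N(a-L_N,a'-L_N)\le\mathcal P\le(1+o(1))\,\Gamma_N(a+L_N,a'+L_N).
\]
\end{lemma}

\begin{proposition}\label{prop:far}
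Let $r=1$. Uniformly over $c\in[c_1,\bar c]$ and $\n{\by-nc\be}\le n^{1/4}$,
\[
n^{\nu}w_n(\by)=(K(c)+o(1))X_n(\by)_++O(L_n).
\]
\end{proposition}

\begin{proof}
We first fix any $r\in[1/2,2]$ and $\eta>0$, and estimate the average $\bar w$ of $w_n$ over $B_\eta(\by)$. Inequalities in this proof hold up to additive errors negligible in $n$. Put $j=\lfloor n^{1/10}\rfloor$ and $N=n-j$.

Three classes of walkers have negligible total mass:
\begin{itemize}
\item those injected after time $j$, by \eqref{eq:rec};
\item those outside $B_{j^2}(\z)$ at time $j$, by Lemma \ref{lem:basic}(ii);
\item those alive at height at most $-b_n$ at some time in $[j,n]$, by Lemma \ref{lem:basic}(i).
\end{itemize}
On the other hand, by \eqref{eq:k}, a walker that stays above height $b_n$ throughout $[j,n]$ is killed in that period with probability $O(ne^{-\delta b_n})$. We may therefore bound $\bar w$ from both sides by starting with $w_j$ and replacing the killing with absorption at height $\mp b_n$. For a walker at $\bs\in B_{j^2}(\z)$ at time $j$, we have $\n{\by-\bs-Nc\be}\le N^{1/3}$ for large $n$. Lemma \ref{lem:ballot} gives
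\begin{equation}\label{eq:sandwich}
(1-o(1))\mathcal I_-\le\sqrt{(2\pi n)^d\det\Sigma}\ \bar w\le(1+o(1))\mathcal I_+,
\end{equation}
where
\[
\mathcal I_\pm=\int_{B_{j^2}(\z)}\big(1-e^{-\mu_\pm(X_j\pm2L_n)_+}\big)w_j,\qquad\mu_\pm=\frac{2(X_n(\by)\pm2L_n)_+}{\sigma^2N}.
\]
Since $X_n(\by)=nh+O(n^{1/4})$, we have $\mu_\pm=(1+o(1))2h/\sigma^2+O(n^{-3/4})$. We claim that
\begin{equation}\label{eq:claim}
\mathcal I_\pm=(1+o(1))\,\frac{\sigma^2\mu_\pm}{2}\cdot\frac\lambda h\,M .
\end{equation}
By compactness, it suffices to check this when $c=c(n)$ converges.

If the limit exceeds $c_1$, then $\sigma^2\mu_\pm/(2h)\to1$. Also $\mathcal I_\pm=m_j+o(1)=\lambda M+o(1)$, by Lemma \ref{lem:basic}(ii), (iv) and Proposition \ref{prop:M}.

If the limit is $c_1$, then $\sigma^2\lambda/(2h)\to1$ and $\mu_\pm=(1+o(1))\lambda+O(n^{-3/4})$. For $a>0$, the quantity $H_\mu(a)$ decreases in $\mu$ while $\mu H_\mu(a)$ increases. So multiplying $\mu$ by $1+o(1)$ multiplies $H_\mu(a)$ by $1+o(1)$. Adding $O(n^{-3/4})$ to $\mu$ has the same effect when $a\ll j^2$. Since $1-e^{-\mu a}=\mu H_\mu(a)$, Lemma \ref{lem:basic}(ii) and \eqref{eq:shift} give $\mathcal I_\pm=\mu_\pm(M+o(1))$. This proves \eqref{eq:claim}.

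By \eqref{eq:K}, \eqref{eq:sandwich} and \eqref{eq:claim},
\[
(K_r-o(1))(X_n(\by)-2L_n)_+\le n^\nu\bar w\le(K_r+o(1))(X_n(\by)+2L_n)_+ .
\]
It remains to remove the average. For $\by'\in B_\eta(\by)$, we have $B_{1-\eta}(\by')\subset B_1(\by)\subset B_{1+\eta}(\by')$ and $|X_n(\by')-X_n(\by)|\le\eta\n\bth$. So $w_n(\by)$ for the radius $1$ lies, up to factors $e^{\pm\eta\n\bth}$, between the averages $\bar w$ for the radii $1-\eta$ and $1+\eta$. Use \eqref{eq:radius}, and let first $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsubsection{Lower deviation}

We use two classical bounds. Let $(\mathsf S_i)$ be a centered real random walk from zero with finite positive variance. Uniformly in $a\ge0$ and $\ell\ge1$,
\begin{equation}\label{eq:kozlov}
\p\Big(\min_{i\le\ell}\mathsf S_i\ge-a\Big)\ll\frac{1+a}{\sqrt\ell},\qquad\E\Big[a+\mathsf S_\ell;\ \min_{i\le\ell}\mathsf S_i\ge-a\Big]\ll1+a .
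\end{equation}
The first is due to Kozlov \cite{Koz}. The second holds because the ladder height renewal function is harmonic for the killed walk and has order $1+a$; see \cite[Section 2]{AS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=1$. We first show that
\begin{equation}\label{eq:goal}
\p(\tau_x\le n)=u_n(x\be)\sim\Phi\big(K(c_1\vee\tfrac xn)e^{-z}\big).
\end{equation}

\emph{Case 1: $z\ge L_n\log n$.} Then $x/n>c_1$. With $c=x/n$, we have $X_n(x\be)=z-\nu\log n$. Proposition \ref{prop:far} gives $u_n(x\be)=e^{-z}n^\nu w_n(x\be)\sim K(c)ze^{-z}$, and \eqref{eq:goal} follows from \eqref{eq:Phi}.

\emph{Case 2: $-A\le z<L_n\log n$.} Take $c=c_1$, and write $K=K(c_1)$. Now $x-nc_1=O(L_n\log n)$, so Taylor expansion of $I$ gives $z=X_n(x\be)+\nu\log n+o(1)$. Since $\Phi$ is increasing and concave with $\Phi(0)=0$, multiplying its argument by $1+o(1)$ multiplies its value by $1+o(1)$. We may thus redefine $z=X_n(x\be)+\nu\log n$ and compare $u_n(x\be)$ with $\Phi(Ke^{-z})$.

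Let $\ell=\lceil L_n^3\rceil$. By \eqref{eq:k}, the target is reached by time $\ell$ with probability $O(e^{-\ee n})$. The branching property and \eqref{eq:fixed} give
\begin{align*}
1-u_n(x\be)&=\E\prod_{v\in V_\ell}\big(1-u_{n-\ell}(x\be-\bet_v)\big)+O(e^{-\ee n}),\\
1-\Phi(Ke^{-z})&=\E\prod_{v\in V_\ell}\big(1-\Phi(Ke^{-z-U(v)})\big).
\end{align*}
We have $X_{n-\ell}(x\be-\bet_v)=z+U(v)-\nu\log n$. If $\n{\bet_v}\le n^{1/5}$, Proposition \ref{prop:far} therefore yields
\[
u_{n-\ell}(x\be-\bet_v)=e^{-z-U(v)}\big[(K+o(1))(z+U(v))_++O(L_n)\big].
\]
The same estimate holds for $\Phi(Ke^{-z-U(v)})$. Indeed, use \eqref{eq:Phi} if $z+U(v)\ge L_n$, and otherwise use the bound $\Phi(Ke^{-t})\ll(1+t_+)e^{-t}$, valid for all real $t$.

Fix $T>0$ and set $a=z_++T$. Consider the event that $U(v)\ge-a$ for all particles of generations at most $\ell$, and $\n{\bet_v}\le n^{1/5}$ for all $v\in V_\ell$. Its complement has probability at most $e^{-a}+e^{C\ell-n^{1/5}}$. This follows from the maximal inequality for the mean-one martingale $\sum_{v\in V_i}e^{-U(v)}$ and from a Chernoff bound. On the event, we bound the difference of the two products by the sum of the differences of their factors. By the many-to-one formula, weighting particles by $e^{-U(v)}$ turns the values of $U$ along their ancestral lines into the centered walk with steps $-X$ under $\q$. Hence \eqref{eq:kozlov} gives
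\[
|u_n(x\be)-\Phi(Ke^{-z})|\ll e^{-a}+e^{-z}(1+a)\Big(o(1)+\frac{L_n}{\sqrt\ell}\Big)+e^{-n^{1/6}} .
\]
By \eqref{eq:Phi}, $\Phi(Ke^{-z})\gg(1+z_+)e^{-z_+}$. The relative error is thus $O(e^{-T})+o(1)$. Letting $T\to\infty$ proves \eqref{eq:goal}.

\emph{Conditioning on survival.} We have $\E[|V_i|;S^{\mathrm c}]=qf'(q)^i$ with $f'(q)<1$, and the jumps are independent of the tree. A union bound and a Chernoff bound, with $c$ chosen as in the respective case, give
\[
\p(\tau_x\le n,S^{\mathrm c})\ll\sum_{i\le n}f'(q)^ie^{i\Lambda(\bth)-x\bth\cdot\be}\ll\rho^{-n}e^{-X_n(x\be)}\ll\rho^{-n}n^\nu e^{-z}.
\]
This is of smaller order than \eqref{eq:goal}. As $D_\infty=0$ off $S$, dividing by $1-q$ gives \eqref{eq:main}. Then \eqref{eq:tail} follows from \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:LD} and \ref{cor:law}]
The largest integer below $x/\hat c_1$ is $n=x/\hat c_1-s(x)$. Taylor expansion gives
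\[
z(x,n)=\frac{x}{\hat c_1}h(\hat c_1)+\psi(\hat c_1)s(x)+\nu\log n+o(1).
\]
Inserting this in \eqref{eq:tail} proves Corollary \ref{cor:LD}.

Next let $t_x=x/c_1+\nu\log(x/c_1)/\psi(c_1)$. If $n-t_x$ is bounded, then $z(x,n)=\psi(c_1)(t_x-n)+o(1)$. So \eqref{eq:main} gives
\[
\p(\tau_x>n\mid S)=\p\big(\mathcal E>K(c_1)D_\infty e^{\psi(c_1)(n-t_x)}\mid S\big)+o(1).
\]
The probability on the right is the tail at $n$ of the variable in Corollary \ref{cor:law}. That variable is integer valued and tight around $t_x$, so convergence in total variation follows.
\end{proof}

\subsubsection{Upper deviation}

Assume (A1)--(A6), and define
\begin{gather*}
\pi_j(\by)=\p(\tau_\by>j,S),\qquad Z_j(\by)=c_2(\n\by-c_1j)+\nu\log(j+1),\\
\chi(t)=\E\big[\exp(-K(c_1)e^{-t}D_\infty);S\big],\qquad J(t)=f(q+t)-q-e^{-\gamma}t .
\end{gather*}
The function $\chi$ is continuous and positive, and it tends to zero at $-\infty$. Also $0<J(t)\ll t^2$ for $0<t\le1-q$. By Theorem \ref{thm:main} and symmetry,
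\begin{equation}\label{eq:bulk}
\pi_j(\by)=\chi(Z_j(\by))+o(1)\quad\text{as }\n\by\to\infty,\text{ uniformly for bounded }Z_j(\by).
\end{equation}

Let $\bar\pi_j(\by)=\p(\tau_\by>j,S^{\mathrm c})\le q$. On $B_1(\z)$ we have $\pi_j=0$. Elsewhere,
\[
\pi_j=f(P\bar\pi_{j-1}+P\pi_{j-1})-f(P\bar\pi_{j-1}).
\]
As at the end of the proof of Theorem \ref{thm:main},
\[
q-\bar\pi_j(\by)\ll\sum_ie^{(\Lambda(\beta)-\gamma)i-\beta\n\by}\ll e^{-\beta\n\by}.
\]
By (A1), the increasing function $f'$ is $\delta$-H\"older on $[0,1]$. It follows that
\begin{equation}\label{eq:pirec}
\pi_j=e^{-\gamma}P\pi_{j-1}+J(P\pi_{j-1})-E_j,\qquad0\le E_j(\by)\ll e^{-\delta\beta\n\by}P\pi_{j-1}(\by).
\end{equation}
Since $f(q+t)-q\le t$, this also gives $\pi_j\le P\pi_{j-1}$.

\begin{lemma}\label{lem:apriori}
Uniformly in $j$ and $\by$, both $\pi_j(\by)$ and $P\pi_{j-1}(\by)$ are $O(e^{3\kappa Z_j(\by)/4})$.
\end{lemma}

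\begin{proof}
We first show that
\begin{equation}\label{eq:small}
\sup\{\pi_j(\by):Z_j(\by)\le-L\}\to0\qquad\text{as }L\to\infty .
\end{equation}
Fix $\ee>0$. By \eqref{eq:bulk}, there are $L_0,y_0>0$ such that $\pi_j(\by)\le\ee$ whenever $\n\by\ge y_0$ and $Z_j(\by)\in[-L_0-c_1c_2,-L_0]$. Now $Z_0\ge0$, the sequence $Z_j$ decreases by at most $c_1c_2$ per step, and $\pi_j$ is nonincreasing in $j$. So $\pi_j(\by)\le\ee$ whenever $\n\by\ge y_0$ and $Z_j(\by)\le-L_0$.

For $\n\by<y_0$, choose $i$ such that a sum of $i$ jumps lies in $B_{2y_0}(\z)$ with probability at most $\ee$. Then $\pi_j\le P^i\pi_{j-i}$ gives $\limsup_j\sup_{\n\by<y_0}\pi_j(\by)\le2\ee$. Since $Z_j\le-L$ forces $j\ge L/(c_1c_2)$, this proves \eqref{eq:small}.

Next put $\beta'=3\beta/4$, $\langle\by\rangle=(a^2+\n\by^2)^{1/2}$, and
\[
g_j(\by)=\exp\Big(\tfrac34\kappa\big[L+c_2(\langle\by\rangle-c_1j)+\nu\log(j+1)\big]\Big).
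\]
The gradient of $\langle\cdot\rangle$ has norm at most $1$, and its Hessian has norm at most $1/a$. Therefore
\[
\limsup_{a\to\infty}\sup_\by\E e^{\beta'(\langle\by-\bxi\rangle-\langle\by\rangle)}\le e^{\Lambda(\beta')} .
\]
Since $\Lambda(\beta')+\beta'c_1<\gamma$, we can fix $a$ and $\ee>0$, independent of $L$, such that $(e^{-\gamma}+\ee)Pg_{j-1}\le g_j$ everywhere. Note also that
\begin{equation}\label{eq:Zstep}
Z_{j-1}(\by-\bxi)\le Z_j(\by)+c_1c_2+c_2\n\bxi .
\end{equation}
By \eqref{eq:small} and \eqref{eq:Zstep}, we can fix $L$ so large that $J(P\pi_{j-1})\le\ee P\pi_{j-1}$ on $\{Z_j<-L\}$. On that set, \eqref{eq:pirec} gives $\pi_j\le(e^{-\gamma}+\ee)P\pi_{j-1}$. Off that set, $\pi_j\le1\le g_j$. By induction, $\pi_j\le g_j\ll e^{3\kappa Z_j/4}$. The bound on $P\pi_{j-1}$ follows from \eqref{eq:Zstep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Step 1: the constant.} Let $\mathsf U=c_1c_2-c_2\,\bxi\cdot\be$ and $\chi_1(t)=\E\chi(t+\mathsf U)$. By \eqref{eq:fixed}, $q+\chi=f(q+\chi_1)$, that is, $\chi=e^{-\gamma}\chi_1+J(\chi_1)$. The definition of $\beta$ says that $\E e^{\kappa\mathsf U-\gamma}=1$. Let $(\mathsf W_i)$ be the random walk from zero whose step law is the law of $\mathsf U$ tilted by $e^{\kappa\mathsf U-\gamma}$. It is non-arithmetic, with drift $c_2(c_1+c_-)>0$.

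Put $\tilde\chi(t)=e^{-\kappa t}\chi(t)$ and $\tilde J(t)=e^{-\kappa t}J(\chi_1(t))$. Then $\tilde\chi(t)=\E\tilde\chi(t+\mathsf W_1)+\tilde J(t)$. Since $\E\tilde\chi(t+\mathsf W_i)\le e^{-\kappa t-\gamma i}\to0$, iteration gives
\[
\tilde\chi(t)=\sum_{i\ge0}\E\tilde J(t+\mathsf W_i).
\]
Lemma \ref{lem:apriori} and \eqref{eq:bulk} imply $\chi(t)\ll e^{3\kappa t/4}$. So $\tilde J$ is continuous, positive and $O(e^{-\kappa|t|/2})$, and in particular it is directly Riemann integrable. The key renewal theorem on the line \cite[Section XI.9]{Fel} gives
\begin{equation}\label{eq:C0}
\lim_{t\to-\infty}\tilde\chi(t)=\frac{1}{c_2(c_1+c_-)}\int_\R\tilde J(t)\dd t\in(0,\infty).
\end{equation}
This limit is $(1-q)C_0$.

\emph{Step 2: a change of measure.} Let $\Psi(\by)=\int e^{\beta\bom\cdot\by}\dd\bom$, where $\mathrm d\bom$ is the uniform probability measure on the unit sphere. Then $P\Psi=e^{\Lambda(\beta)}\Psi$ and $1\le\Psi(\by)\le e^{\beta\n\by}$. By Laplace's method, for some $a_d>0$,
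\begin{equation}\label{eq:Psi}
\Psi(\by)\sim a_d\n\by^{-(d-1)/2}e^{\beta\n\by}\qquad\text{as }\n\by\to\infty .
\end{equation}
Under $\hat\p$, let $(\bY_t)$ be the Markov chain started at $x\be$ with kernel $\hat Pg=e^{-\Lambda(\beta)}P(\Psi g)/\Psi$. From a starting point $\by$, this chain can be generated as follows. Choose $\bom$ with density $e^{\beta\bom\cdot\by}/\Psi(\by)$, and then run the random walk tilted by $\beta\bom$, which has drift $c_-\bom$.

Put $\Psi_j=e^{-\beta c_1j}\Psi$ and $\varrho_j=\pi_j/\Psi_j$. Equation \eqref{eq:pirec} becomes
\[
\varrho_j=\hat P\varrho_{j-1}+\frac{J(P\pi_{j-1})-E_j}{\Psi_j}.
\]
For every stopping time $T\le n$, it follows that
\begin{equation}\label{eq:duhamel}
\varrho_n(x\be)=\hat\E\varrho_{n-T}(\bY_T)+\hat\E\sum_{t<T}\frac{J(P\pi_{n-t-1})-E_{n-t}}{\Psi_{n-t}}(\bY_t).
\end{equation}

\emph{Step 3: bounds on the sum.} Write $\mathcal Z_t=Z_{n-t}(\bY_t)$. The steps of $\bY$ have uniformly bounded exponential moments of every order. If $\hat\by$ is the direction of $\bY_t$ (any unit vector when $\bY_t=\z$), then $\n{\bY_{t+1}}-\n{\bY_t}\ge\hat\by\cdot(\bY_{t+1}-\bY_t)$. The right side has nonnegative conditional mean, by the description in Step 2. So for a small fixed $s>0$ and $t+i\le n$,
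\[
\hat\E\big[e^{-s(\mathcal Z_{t+i}-\mathcal Z_t)}\mid\bY_t\big]\le(1+Cs^2)^ie^{-sc_1c_2i}(i+1)^{s\nu}\ll e^{-\ee i}.
\]
Applying this at the first visit of $\mathcal Z$ to $[a,a+1]$ yields
\begin{equation}\label{eq:green}
\sum_{t\le n}\hat\p(\mathcal Z_t\in[a,a+1])\ll1\qquad\text{uniformly in }a,x,n .
\end{equation}

Let $\alpha=\kappa\nu+(d-1)/2$. For $1\le j\le n$, we have $\n\by\ll n(1+|Z_j(\by)|)$. By \eqref{eq:Psi} and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:Jbound}
\frac{J(P\pi_{j-1})}{\Psi_j}(\by)\ll(1+\n\by)^{(d-1)/2}j^{\kappa\nu}e^{-\kappa|Z_j(\by)|/2}\ll n^\alpha e^{-\kappa|Z_j(\by)|/3}.
\end{equation}
Take $T=n$ in \eqref{eq:duhamel}, and use $\varrho_0\le1$, $E_j\ge0$ and \eqref{eq:green}. This shows that
\begin{equation}\label{eq:rhobound}
\sup_\by\varrho_n(\by)\ll(n+1)^\alpha\qquad\text{for all }n\geq0 .
\end{equation}
Since $P\pi_{j-1}/\Psi_j=e^\gamma\hat P\varrho_{j-1}$, we obtain from \eqref{eq:pirec} that $E_j/\Psi_j\ll n^\alpha\Psi^{-\delta}$ for $j\le n$. Jensen's inequality gives $\hat P\Psi^{-\delta}\le e^{-\delta\Lambda(\beta)}\Psi^{-\delta}$. The total contribution of the terms $E_{n-t}$ to \eqref{eq:duhamel} is therefore $O(n^\alpha\Psi(x\be)^{-\delta})=o(n^\alpha)$ as $x\to\infty$.

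\emph{Step 4: stopping behind the front.} Let $x\to\infty$ and $\mathcal Z_0\to-\infty$, as in the theorem. Then $x<c_1n$ eventually, and $R$ has order $n$. Fix a large $L$, and let $T=\min\{t:\mathcal Z_t\ge-L\}$. We have $T\le n$ because $\mathcal Z_n\ge0$. By \eqref{eq:duhamel}, \eqref{eq:green} and \eqref{eq:Jbound},
\begin{equation}\label{eq:stopped}
\varrho_n(x\be)=\hat\E\varrho_{n-T}(\bY_T)+n^\alpha\big(O(e^{-\kappa L/3})+o(1)\big).
\end{equation}
The increments of $\mathcal Z$ have uniformly exponential upper tails. So \eqref{eq:green} also gives $\hat\p(\mathcal Z_T>-L/2)\ll e^{-\ee L}$.

Since $x\to\infty$, the direction $\bom$ tends to $\be$ in probability. By the law of large numbers, $\n{\bY_t}=x+c_-t+o(n)$ uniformly for $t\le n$, in probability. Hence $T=(c_1n-x)/(c_1+c_-)+o(n)$, and so
\[
\frac{n-T}{R/c_1}\to1,\qquad\frac{\n{\bY_T}}{R}\to1\qquad\text{in probability.}
\]
On the event $\{\mathcal Z_T\le-L/2\}$, \eqref{eq:bulk} and \eqref{eq:Psi} now give, in probability,
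\[
\varrho_{n-T}(\bY_T)=\big(\tilde\chi(\mathcal Z_T)+o(1)\big)\,a_d^{-1}R^{(d-1)/2}(R/c_1)^{\kappa\nu}.
\]
By \eqref{eq:rhobound}, we may take expectations. Let $x\to\infty$ and then $L\to\infty$ in \eqref{eq:stopped}, using \eqref{eq:C0}. We obtain
\[
\varrho_n(x\be)\sim(1-q)C_0\,a_d^{-1}R^{(d-1)/2}(R/c_1)^{\kappa\nu}.
\]
Multiplying by $\Psi_n(x\be)/(1-q)$ and using \eqref{eq:Psi} proves the theorem.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have obtained the lower tail and the bulk of the law of $\tau_x$ with vanishing relative error, for general non-lattice jumps and uniformly over speeds bounded away from $c_*$. For spherically symmetric jumps satisfying (A5), we have done the same for the upper tail.

Three cases are not covered. We do not treat speeds $x/n$ that approach $c_*$. We do not treat the upper tail when $p_0+p_1=0$, so that $\gamma=\infty$. We also do not prove an exact upper tail without spherical symmetry, where several directions of retreat may compete; for that problem we refer to the logarithmic asymptotics in \cite{BCMZ}.

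\appendix
\section{Index of frequently used notation}\label{app:notation}
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$c_1$, $c_*$ & Typical speed and supremum of admissible speeds in direction $\be$\\
$\bth,\Sigma,\psi,h$ & Tilt, tilted covariance, $\log\rho+\Lambda(\bth)$, and $I(c\be)-\log\rho$\\
$\nu$, $z$ & $(d+2)/2$, and the size of the deviation\\
$D_\infty$, $\Phi$ & Limit of the derivative martingale, and $1-\E e^{-tD_\infty}$\\
$X_j,u_j,w_j$ & Height, hitting probability, and density of walkers\\
$H,m_j,M_j$ & Harmonic function, mass, and $H$-weighted mass\\
$b_j$, $L_j$ & $\log^2(j+1)$ and $(\log j)^{10}$\\
$\beta,c_-,\kappa$ & Tilt, retreat speed, and exponent for the upper tail\\
\bottomrule
\end{tabular}
\end{center}

\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
A union bound and a Chernoff bound give, for every $a>0$,
\begin{equation}\label{eq:chernoff}
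u_j(\by)+Pu_{j-1}(\by)\le e^{C_aj-a\n\by}.
\end{equation}
Since $(1+|H(X_j)|)e^{X_j}\le e^{C(j+\n\by)}$, this proves (ii). Together with $u_j\le1$, it also gives $\int(u_j+Pu_{j-1})\ll j^d$. As $\sup_c\lambda<1$, we have $(1+|H(t)|)e^t\ll e^{-\ee b}$ for $t\le-b\le0$. This proves (i).

For (iii), use $w_j,\hat w_j\le\sum_{i\le j}Q^{j-i}s_i$. By the Berry--Esseen theorem, the $i$th term contributes $O(e^{-i\psi}(1+|J|)/\sqrt{j-i+1})$. Summing over $i$ gives the claim.

For (iv), note that $\varphi(0)=\varphi(\lambda)=0$ and that $\varphi''$ is bounded below on $[0,1]$. Hence $\varphi(\lambda/2)\le-\ee\lambda^2$. Also $\int e^{-\lambda X_i/2}s_i\ll e^{-i\psi/2}$ by \eqref{eq:rec}. For small enough $\ee_0$, it follows that
\[
\int e^{-\lambda X_j/2}\sum_{i\le j}Q^{j-i}s_i\ll\sum_{i\le j}e^{(j-i)\varphi(\lambda/2)-i\psi/2}\ll je^{-\ee_0\lambda^2j}.
\]
By Markov's inequality, the mass of $\{X_j\le\ee_0\lambda j\}$ is $O(je^{-\ee_0\sqrt j/2})$ when $\lambda\ge j^{-1/4}$. On $[-b_j,\ee_0\lambda j]$ we have $|H|\ll j+b_je^{b_j}$, so that range is negligible. The range below $-b_j$ is covered by (i).
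\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ballot}]
We use two published results. Let $g_i$ be the centered Gaussian density with covariance $i\Sigma$. Stone's local limit theorem \cite{Sto} states that
\begin{equation}\label{eq:stone}
\sup_\bs\ i^{d/2}\big|\q(\bar\bS_i\in B_\eta(\bs))-|B_\eta|g_i(\bs)\big|\to0 .
\end{equation}
This is uniform in $c\in[c_1,\bar c]$, for the following reason. The tilted characteristic functions are jointly continuous in $c$ and the frequency, so their moduli stay uniformly below one on compact sets of nonzero frequencies. The third moments and $\Sigma^{-1}$ are uniformly bounded. Fourier inversion thus gives the uniform statement for test functions whose Fourier transforms have compact support. The indicator of a ball lies between two such functions with arbitrarily close integrals.

The second result is Zaitsev's strong approximation \cite[Theorem 2 and Corollary 1]{Zai}. Consider i.i.d.\ centered vectors with identity covariance, and let $\tau\ge1$. Suppose that their cumulant generating function is analytic in the complex ball of radius $1/\tau$, with third derivative of norm at most $\tau$ there. Then their partial sums can be coupled with Gaussian ones so that the maximal difference up to time $N\geq2$ exceeds $C\log N+t$ with probability at most $e^{-t/C}$, where $C=C(d,\tau)$. By compactness and Cauchy's estimates, one value of $\tau$ works for all our standardized tilted laws. Put $b=\log^2N$, and interpolate the Gaussian sums by Brownian bridges. We obtain a Brownian motion $\bW$ with covariance $\Sigma$ such that, outside a negligible event,
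\begin{equation}\label{eq:coupling}
\sup_{t\le N}\n{\bar\bS_{\lfloor t\rfloor}-\bW_t}\le b .
\end{equation}

Let $l=\lceil\log^6N\rceil$ and $N'=N-l$. Outside a negligible event, all steps have norm at most $b$. If also $\bar\bS_N\in B_\eta(\by)$, then $a+ih+\bth\cdot\bar\bS_i=a'+O(\log^8N)$ for $N'\le i\le N$. For the lower bound we may assume that $a'>L_N$, and then positivity at these times is automatic. For the upper bound we discard it. So it suffices to estimate
\[
\mathcal P'=\E^\q\big[\omega(\by-\bar\bS_{N'});\ a+ih+\bth\cdot\bar\bS_i>0\text{ for }i\le N'\big],\qquad\omega(\bs):=\q(\bar\bS_l\in B_\eta(\bs)).
\]

Split $\bar\bS_l$ into two halves. On $\{\bar\bS_l\in B_\eta(\bs)\}$, one half has norm at least $(\n\bs-\eta)/2$. Apply a Chernoff bound to that half and \eqref{eq:stone} to the other. This gives $\omega(\bs)\ll l^{-d/2}e^{-\n\bs/\sqrt l}$. Let $\omega^+(\bs)$ and $\omega^-(\bs)$ be the supremum and infimum of $\omega$ over $B_b(\bs)$. Since $b=o(\sqrt l)$, \eqref{eq:stone} and dominated convergence give $\int\omega^\pm=|B_\eta|+o(1)$. The integrals of $\omega^\pm$ over $\{\n\bs>\log^8N\}$ are negligible.

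By \eqref{eq:coupling}, up to negligible errors, $\mathcal P'$ lies between the two quantities
\begin{multline*}
\E\big[\omega^\pm(\by-\bW_{N'});\ a\pm Cb+th+\bth\cdot\bW_t>0\text{ for }t\le N'\big]\\
=\int\omega^\pm(\by-\bs)\,g_{N'}(\bs)\,\Gamma_{N'}\big(a\pm Cb,\ a\pm Cb+N'h+\bth\cdot\bs\big)\dd\bs .
\end{multline*}
The equality holds because, given $\bW_{N'}$, the process $\bth\cdot\bW$ is a Brownian bridge with variance parameter $\sigma^2$. We may restrict the integral to $\n{\bs-\by}\le\log^8N$. There $g_{N'}(\bs)\sim((2\pi N)^d\det\Sigma)^{-1/2}$, and the two arguments of $\Gamma_{N'}$ are within $L_N$ of $a$ and $a'$. The function $\Gamma_{N'}$ is nondecreasing in each argument, and $\Gamma_N\le\Gamma_{N'}\le(N/N')\Gamma_N$. The lemma follows.
\end{proof}

\end{document}
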